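\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\K{\mathbb K}
\def\eps{\varepsilon}

\title{Vandermonde Decomposition Beyond Full Rank and the Capacity of Multidimensional Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional sinusoid has $d+2$ real parameters, so $N$ complex samples can determine at most $2N/(d+2)$ sinusoids. Existing efficient methods rely on the rank of a Toeplitz or Hankel matrix. They stop at about $0.34N$ for $d=2$, and at order $2^{-d}N$ in general. In this paper, the parameter count is shown to be the true limit for random frequencies and amplitudes, even with noise and even for efficient algorithms. At any density below it, an algorithm with $O(N\log N)$ operations recovers all but an arbitrarily small fraction of the sinusoids, with errors proportional to the noise level. At any density above it, no estimator does so. No frequency separation is assumed. The theorem also covers multiple snapshots and covariance data. In particular, a $d$-level Toeplitz matrix of size $M$ stably determines its Vandermonde decomposition up to order $2^dM/(d+1)$, although it has full rank from order $M$ on. The constants are not explicit, and the algorithm is not intended for practical use.
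\end{abstract}

\section{Introduction}

The theorem of Carath\'eodory and Fej\'er \cite{CF} writes a singular positive semidefinite Toeplitz matrix, in exactly one way, as a positive combination of rank-one matrices generated by sinusoids. Pisarenko \cite{Pis} turned it into a method of frequency estimation that wastes no data. A covariance matrix of size $M$ has $2M-1$ real parameters, each sinusoid uses two, and the method recovers up to $M-1$ sinusoids.

Yang, Xie and Stoica \cite{YXS} extended this Vandermonde decomposition to multilevel Toeplitz (MLT) matrices of low rank. They also showed that, for generic frequencies, a matrix pencil algorithm finds decompositions of order almost as large as the size $M$ of the matrix. They left the high-rank regime open. In the multidimensional (MD) case this regime is large. A $d$-level Toeplitz matrix has about $2^dM$ real parameters and each sinusoid uses $d+1$, so there is room for about $2^dM/(d+1)$ sinusoids. From $M$ sinusoids on, however, the matrix is in general nonsingular, and subspace methods have no null space to work with.

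The same gap appears for raw samples. A series of papers \cite{JST,LS,LL} raised the number of sinusoids recoverable from $N$ noiseless samples to about $2N/(1+2^{1/d})^d$, while the parameter count is $2N/(d+2)$. This leads to the following question:
\begin{quote}
How many MD frequencies can be recovered from given data? Is the limit set by the rank of a matrix or by the number of parameters, and does the answer change if the data are noisy and the algorithm must be fast?
\end{quote}

We answer this question for random frequencies and amplitudes, in every fixed dimension, as the array grows. The limit is the parameter count. It is attained in nearly linear time, at a signal-to-noise ratio that does not grow with the array, provided that an arbitrarily small fraction of the sinusoids may be missed.

The proof has three parts. We first show that, below the parameter count, bandlimited functions can interpolate values and derivatives at the points of a Poisson process. A counting argument then uses these functions to exclude every competing explanation of the data. Finally, the resulting stability estimate lets us split the frequency domain into blocks of constant size and search each block separately.

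\subsection{Connections to Prior Art}

To our knowledge, the largest counts reached by efficient algorithms are those of \cite{LL} for one snapshot and of subspace methods such as that of \cite{YXS} for covariance data. These are noiseless results. For $d=1$ the parameter count goes back to Wax and Ziskind \cite{WZ}. The existence of a decomposition for \emph{every} positive semidefinite MLT matrix of a given rank is a different question; see \cite{YXS,QZ}.

Guarantees for atomic norm minimization \cite{CFG,CC} and for recent variants of MUSIC \cite{FL} assume separated frequencies. They do not apply here, because a positive fraction of random frequencies at positive density violate any fixed separation condition. Methods without a separation condition \cite{CKPS,Cai,Ost} estimate the signal rather than its frequencies, and lose at least logarithmic factors.

In algebraic geometry, generic uniqueness of noiseless decompositions almost up to the parameter count is known for large classes of varieties \cite{AH,CM,BC}. Those results provide neither an efficient algorithm nor a noise tolerance that is uniform in the size of the problem. We borrow two ideas from them. Step 2 of the Appendix adapts to Poisson processes the stationarity argument of \AA dlandsvik \cite{Adl}, as used by Taveira Blomenhofer and Casarotti \cite{BC}. Lemma~\ref{lem:stray} is a quantitative form of the principle that two decompositions of a generic point must have the same tangent space \cite{ChCi}.

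Our criterion of success, an error proportional to the noise, follows Wu and Verd\'u \cite{WV}, who found its threshold for compressed sensing with freely designed or random matrices. Here the measurements are the given low-pass samples. The filters in the proof of Theorem~\ref{thm:cube} use a trace bound of the kind found in \cite{Ost}. Exhaustive search in blocks is a standard device for geometric approximation schemes \cite{HM}.

\subsection{Notations}

The Euclidean norm of a location or an amplitude is $|\cdot|$, and $a\cdot b=\operatorname{Re}(a^Hb)$ is the real inner product. A \emph{unit cube} is a set $t+[0,1)^d$ with $t\in\Z^d$. We put $w(x)=(1+|x|)^{-d-1}$. The letter $C$ denotes constants that may change from line to line and never depend on the size of the problem. A subscript, as in $C_A$, indicates a further dependence.

\subsection{Organization of This Paper}

Section~\ref{sec:pre} describes the model. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:app} applies it to atomic $\ell_0$ norm minimization and to MLT matrices of full rank. Section~\ref{sec:con} concludes the paper. The interpolation lemma is proved in the Appendix.

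\section{Preliminaries}\label{sec:pre}

\subsection{Frequency Estimation and Vandermonde Decomposition}

Let $n=2m+1$ and $N=n^d$. The noiseless data are
\begin{equation}\label{eq:model}
y_k=\sum_{j=1}^r c_je^{-i2\pi k^Tf_j},\qquad k\in\{-m,\dots,m\}^d,
\end{equation}
with frequencies $f_j\in\R^d/\Z^d$ and amplitudes $c_j\in\K$. We treat two cases together.
\begin{enumerate}
\item $\K=\C^p$. The data are $p$ snapshots from an array of $N$ sensors.
\item $\K=\R$. The data are the entries of the MLT matrix $T=[y_{l-k}]$, where $k,l\in\{0,\dots,m\}^d$. With $a(f)=[e^{i2\pi k^Tf}]_k$, equation \eqref{eq:model} reads $T=\sum_jc_ja(f_j)a(f_j)^H$. For $c_j>0$ this is a Vandermonde decomposition.
\end{enumerate}
Let $\kappa$ be the real dimension of $\K$. In both cases the data lie in a real space of dimension $\kappa N$, and each sinusoid has $q=\kappa+d$ real parameters. The parameter count is therefore $\rho_*N$, where
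\[
\rho_*=\frac{\kappa}{\kappa+d}.
\]

The frequencies are independent and uniform. The amplitudes are independent of them and of each other, and have a common bounded density supported in $\{|c|\le1\}$. For $\K=\C^p$ this density is invariant under the unitary group $U(p)$; for one snapshot this means uniform phases.

We observe $z=y+e$, where $e$ lies in the data space, satisfies $\|e\|_2\le\sigma N$, and may depend on $y$. When $r$ is proportional to $N$, the norm of $y$ is of order $N$, so $\sigma$ is a relative noise level.

An estimate is a finite list of pairs $(f',c')$. It is \emph{$(\eps,\Delta)$-accurate} if its entries can be paired one-to-one with true sinusoids so that at most $\eps N$ entries of each list remain unpaired, and every pair satisfies $n|f-f'|\le\Delta$ and $|c-c'|\le\Delta$.

\subsection{Bandlimited Functions and Poisson Processes}

A function on $\R^d$ has \emph{band} $b$ if its Fourier transform is supported in $[-b/2,b/2]^d$. Bands add under multiplication. Let $H_b$ be the real Hilbert space of functions in $L^2(\R^d;\K)$ with band $b$. Its elements are real analytic. For $b\le1$ they satisfy the Bernstein and Plancherel--P\'olya inequalities
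\begin{equation}\label{eq:PP}
\|\partial^\alpha h\|_\infty\le C_\alpha\|h\|_2,\qquad \sum_{I}\sup_I|h|^2\le C\|h\|_2^2,
\end{equation}
where $I$ runs over the unit cubes.

We use the following standard facts about a homogeneous Poisson process with independent marks \cite{LP}. Translation-invariant events have probability zero or one, and so do events unaffected by changes in bounded regions. Spatial averages of integrable stationary functionals converge in probability to their means. Finally, by the Mecke formula, if a property of $(s,X)$ holds almost surely for each fixed marked point $s$, then almost surely it holds for $(s,X\setminus\{s\})$ for all $s\in X$.

\section{Recovery up to the Parameter Count}\label{sec:main}

\subsection{The Sharp Threshold}

The main result of this paper is the following.

\begin{thm}\label{thm:main}
Fix $d\ge1$, $\K$ and the amplitude density, and let $n\to\infty$ with $r/N\to\rho>0$.
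\begin{enumerate}
\item Suppose that $\rho<\rho_*$. For every $\eps>0$ there are $C,\sigma_0>0$ with the following property. For each $\sigma\in(0,\sigma_0]$ there is a deterministic algorithm that uses $O(N\log N)$ operations and, with probability tending to one, returns an $(\eps,C\sigma)$-accurate estimate for all $e$ with $\|e\|_2\le\sigma N$ simultaneously.
\item Suppose that $\rho>\rho_*$, and let $\rho_*/\rho<\gamma<1$. There are $\eps,\sigma_0>0$ such that, for each $\sigma\in(0,\sigma_0]$, there is a noise $e=e(y)$ with $\|e\|_2\le\sigma N$ under which every estimator is $(\eps,\sigma^\gamma)$-accurate with probability tending to zero.
\end{enumerate}
\end{thm}

\begin{rem}
The table compares the asymptotic number of sinusoids per sensor with the earlier noiseless algorithms. For $d=1$ the counts agree, and the theorem adds stability at a fixed noise level.
\begin{center}
\begin{tabular}{l|cccc|c}
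& $d=1$ & $d=2$ & $d=3$ & $d=4$ & general $d$\\ \hline
One snapshot, \cite{LL} & 0.667 & 0.343 & 0.173 & 0.087 & $2/(1+2^{1/d})^d$\\
One snapshot, Theorem~\ref{thm:main} & 0.667 & 0.500 & 0.400 & 0.333 & $2/(d+2)$\\ \hline
Covariance, \cite{YXS} & 1 & 1 & 1 & 1 & $1$\\
Covariance, Theorem~\ref{thm:main} & 1 & 1.333 & 2 & 3.2 & $2^d/(d+1)$
\end{tabular}
\end{center}
\end{rem}

\begin{rem}
Operations are arithmetic operations, absolute values and comparisons. The constant in the running time depends on $\rho$, $\eps$ and $\sigma$, and includes an exhaustive search. The constants $C$ and $\sigma_0$ come from qualitative arguments, and we have no explicit bounds for them.
\end{rem}

\subsection{Stability in a Cube}

We measure frequencies in units of $1/n$ and work first in $\R^d$. A \emph{spike} is a pair $s=(x,c)\in\R^d\times\K$, and $x$ is its location. A \emph{model} $\theta$ is a finite list of spikes with $|c|\le1$. Its measure is $\mu=\sum c\,\delta_x$, and $\langle\mu,h\rangle=\sum c\cdot h(x)$. Likewise $\mu'$ is the measure of $\theta'$.

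Fix $\rho<\rho_*$. Choose $\lambda>\rho$ and $b<1$ with $q\lambda<\kappa b^d$, and put $\beta=(1-b)/6$. Fix an even, piecewise polynomial function $\widehat\psi$ of class $C^{d+1}$, with values in $[0,1]$, such that $\psi$ has band $b+5\beta$ and $\widehat\psi=1$ on the cube of band $b+4\beta$. Then $|\psi|+|\nabla\psi|\le Cw$. We measure the low-pass content of a measure $\nu$ by
\[
\|\nu\|=\sum_{t\in\Z^d}|(\psi*\nu)(t)|.
\]
Poisson summation gives $h(x)=\sum_t\psi(t-x)h(t)$ for $h\in H_{b+4\beta}$. Hence, for any finite family of such functions,
\begin{equation}\label{eq:test}
\sum_i|\langle\nu,h_i\rangle|\le\|\nu\|\,\sup_x\sum_i|h_i(x)|.
\end{equation}
For two lists of equal length with bounded amplitudes we also have
\begin{equation}\label{eq:lip}
\|\mu-\mu'\|\le C\sum_j|s_j-s_j'|.
\end{equation}

Let $B=[0,L)^d$ with $L$ an integer, and let $V=L^d$. The \emph{random model} consists of $r\le\rho V$ independent spikes, with uniform locations in $B$ and the given amplitude density. In this subsection, ``with high probability'' means with probability tending to one as $L\to\infty$, uniformly in $r\le\rho V$.

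\begin{thm}\label{thm:cube}
For every $\eps>0$ there are $C,\sigma_1>0$ such that, with high probability, the random model $\theta$ has the following property. Let $\theta'$ be any model in $B$ with at most $r$ spikes and $\|\mu-\mu'\|\le\sigma_1V$. Then there is a pairing that leaves at most $\eps V$ spikes of each model unpaired and satisfies
\[
\sum_{\mathrm{pairs}}|s-s'|\le C\|\mu-\mu'\|.
\]
\end{thm}

To prove Theorem~\ref{thm:cube}, we need test functions that ignore small motions of the true spikes. For $s=(x,c)$ with $c\ne0$, put $u=c/|c|$ and
\[
D_sh=\big(h(x),\,u\cdot\partial_1h(x),\dots,u\cdot\partial_dh(x)\big)\in\K\times\R^d=\R^q.
\]
The condition $D_sh=0$ says that $c\cdot h(x)$ vanishes to second order as a function of the spike. For a real function $g$, the vector $D_s(gh)$ is a linear function of $D_sh$, and this function is invertible if $g(x)\ne0$. For a set $Y$ of spikes let
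\[
W_b(Y)=\{h\in H_b:\ D_sh=0\text{ for all }s\in Y\}.
\]
Let $u_0$ be the first coordinate vector of $\K$. Let $X$ be a Poisson process of spikes in $\R^d$, with intensity $\lambda$ and the given amplitude density.

\begin{lem}\label{lem:poisson}
Almost surely the following statements hold.
\begin{enumerate}
\item For every $s\in X$, the map $D_s$ sends $W_b(X\setminus\{s\})$ onto $\R^q$.
\item For every $x\in\R^d$ that is not a location of $X$, there is $h\in W_{b+\beta}(X)$ with $u_0\cdot h(x)\ne0$.
\end{enumerate}
\end{lem}

The proof is given in the Appendix. We next put the lemma in a quantitative form. A function $h$ is \emph{$A$-localized at $x_0$} if it has band $b+2\beta$ and $|\partial^\alpha h(x)|\le Aw(x-x_0)$ for $|\alpha|\le2$.

A spike $s=(x,c)$ of $\theta$ is \emph{$A$-good} if $|c|\ge1/A$, every other location of $\theta$ is at distance at least $1/A$ from $x$, and there are functions $h_{s,1},\dots,h_{s,q}$, $A$-localized at $x$, such that $D_sh_{s,i}$ is the $i$th coordinate vector of $\R^q$ and $D_lh_{s,i}=0$ for all other spikes $l$ of $\theta$.

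A unit cube $I$ is \emph{$(A,\zeta)$-good} if for each $x\in I$ there is a function $F$, $A$-localized at $x$, such that $u_0\cdot F(x)=1$ and $D_lF=0$ for every spike $l$ of $\theta$ located at distance at least $\zeta$ from $x$.

We will often use that, for points $x_i$ at mutual distance at least $1/A$ and for $R\ge0$,
\begin{equation}\label{eq:sum}
\sum_{i:\,|x-x_i|\ge R}w(x-x_i)\le\frac{C_A}{1+R}.
\end{equation}

\begin{lem}\label{lem:good}
For all $\eps,\zeta>0$ there is $A$ such that, with high probability, at most $\eps V$ spikes of the random model fail to be $A$-good, and at most $\eps V$ unit cubes of $B$ fail to be $(A,\zeta)$-good. Moreover, with high probability $\sum_Ir_I^2\le2V$, where $r_I$ is the number of spikes in the unit cube $I$.
\end{lem}

\begin{proof}
We first apply the definitions to $X$. Fix a real, even Schwartz function $\varphi$ of band $\beta$ with $\varphi(0)=1$. If $h\in H_{b+\beta}$, then $\varphi(\cdot-x)h$ is $C\|h\|_2$-localized at $x$, by \eqref{eq:PP}. It has the same value and gradient at $x$ as $h$, and it inherits every condition $D_lh=0$. By Lemma~\ref{lem:poisson}, every spike of $X$ is therefore $A$-good for some finite $A$.

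For each $x$ in the closure of a unit cube, Lemma~\ref{lem:poisson} gives $h$ with $u_0\cdot h(x)\ne0$ and $D_lh=0$ for all spikes not located at $x$. After rescaling and localization, the same $h$ serves all points of a small neighborhood of $x$. By compactness the cube is $(A,\zeta)$-good for some finite $A$.

The mean densities of the spikes and cubes that are not good thus tend to zero as $A\to\infty$. The ergodic theorem gives the first assertion for the part of $X$ in $B$. It also gives the second, since $r_I^2$ has mean $\lambda+\lambda^2<2$.

With high probability $X$ has at least $r$ spikes in $B$, and $r$ of them chosen at random form the random model. Deleting spikes preserves all the stated properties.
\end{proof}

The next lemma controls models that are already close to $\theta$.

\begin{lem}\label{lem:local}
For each $A$ there are $\zeta_A\in(0,1/(2A)]$ and $C_A$ with the following property. Let $G$ be a set of $A$-good spikes of a model. To each $s=(x,c)\in G$ assign a spike $s'=(x',c')$ with $|x-x'|\le\zeta_A$, and put $\nu=\sum_{s\in G}(c\delta_x-c'\delta_{x'})$. Then every real function $g$ satisfies
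\begin{equation}\label{eq:local}
\sum_{s\in G}\Big(|g(x)c-g(x')c'|+|g(x)|\,|x-x'|\Big)\le C_A\sum_{l\in G}\sum_{i=1}^q|\langle\nu,gh_{l,i}\rangle|.
\end{equation}
In particular, $\sum_{s\in G}|s-s'|\le C_A\|\nu\|$.
\end{lem}

\begin{proof}
Put $\alpha_s=\big(g(x)c-g(x')c',\ g(x)|c|(x-x')\big)\in\R^q$. If $h$ is $A$-localized at $x_0$, the contribution of $s$ to $\langle\nu,gh\rangle$ is
\[
\big(g(x)c-g(x')c'\big)\cdot h(x')+g(x)\,c\cdot\big(h(x)-h(x')\big)
=\alpha_s\cdot D_sh+O\big(A\zeta_A|\alpha_s|\,w(x-x_0)\big).
\]
For $h=h_{l,i}$ the main terms add up to the $i$th coordinate of $\alpha_l$. By \eqref{eq:sum}, the error terms summed over $s$, $l$ and $i$ are at most $C_A\zeta_A\sum_s|\alpha_s|$, with $C_A$ independent of $\zeta_A$. For small $\zeta_A$ they can be absorbed, and \eqref{eq:local} follows because $|c|\ge1/A$. For the last assertion take $g=1$ and use \eqref{eq:test} and \eqref{eq:sum}.
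\end{proof}

The key step is to exclude distant models. A spike of $\theta'$ is \emph{$\zeta$-stray} if its location is at distance at least $\zeta$ from every location of $\theta$.

\begin{lem}\label{lem:stray}
For all $\eps_1,\zeta>0$ there is $\sigma_1>0$ such that the following holds with high probability. For every model $\theta'$ in $B$ with at most $r$ spikes and $\|\mu-\mu'\|\le\sigma_1V$, at most $\eps_1V$ unit cubes contain a $\zeta$-stray spike.
\end{lem}

\begin{proof}
We proceed in four steps. In \emph{Step 1}, we fix constants and record three counts. By Lemma~\ref{lem:good}, choose $A_1$ so that at most $\eps_1V/2$ unit cubes fail to be $(A_1,\zeta)$-good. Choose an integer $R\ge2$ with
\begin{equation}\label{eq:R}
A_1\sum_{k\in\Z^d\setminus\{0\}}\big(1+(R-1)\|k\|_\infty\big)^{-d-1}\le\tfrac14.
\end{equation}
Put $\eps_2=\eps_1/(2R^d)$ and $\eps_3=\eps_2/(6q)$. Choose $A_2$ so that at most $\eps_3V$ spikes fail to be $A_2$-good. Call a model \emph{regular} if it has $r$ spikes in $B$, all with nonzero amplitudes, and has these two properties. The random model is regular with high probability. In the rest of the proof, $C$ may depend on the constants just chosen, but not on the scale $\eta$ introduced next.

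For dyadic $\eta\le1$, divide $B\times[-2,2)^\kappa$ into boxes of side $\eta$. The \emph{$\eta$-cell} of a model is the multiset of boxes that contain its spikes. Since $r\le V$, the following bounds hold.
\begin{enumerate}
\item[(a)] Models with at most $r$ spikes have at most $\binom{4^\kappa V\eta^{-q}+r}{r}\le C^V\eta^{-qr}$ different $\eta$-cells.
\item[(b)] The random model has a prescribed $\eta$-cell with probability at most $r!\,(C\eta^q/V)^r\le C^V\eta^{qr}$.
\item[(c)] A set of $\ell_1$-diameter $O(\eta V)$ in $\R^k$, $k\le qV$, meets at most $C^V$ grid boxes of side $\eta$.
\end{enumerate}

In \emph{Step 2}, we show that for small $\eta$ and any fixed measure $\nu$,
\begin{equation}\label{eq:list}
\text{the regular models with }\|\mu-\nu\|=O(\eta V)\text{ have at most }C^V\eta^{-q\eps_3V}\text{ different $\eta$-cells.}
\end{equation}
Fix a dyadic $\eta_0$ with $\sqrt d\,\eta_0\le\zeta_{A_2}$, and list the spikes of each model in the order of their $\eta_0$-boxes. Classify the models by their $\eta_0$-cell, by the indices of the spikes that are not $A_2$-good, and by the $\eta$-boxes of those spikes. There are at most $C^V2^r\eta^{-q\eps_3V}$ classes.

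Take two models in one class. Their measures differ in norm by $O(\eta V)$. By \eqref{eq:lip}, the spikes that are not good contribute $O(\eta V)$ to this difference. Lemma~\ref{lem:local}, applied to the good spikes, shows that the two lists are at $\ell_1$-distance $O(\eta V)$. Now (c) gives \eqref{eq:list}.

In \emph{Step 3}, we show that stray spikes constrain $\theta'$. Call $(\theta,\theta')$ a \emph{bad pair} if $\theta$ is regular, $\theta'$ has at most $r$ spikes, $\|\mu-\mu'\|\le\eta^2V$, and more than $\eps_1V$ unit cubes contain a $\zeta$-stray spike. We claim that, for small $\eta$,
\begin{equation}\label{eq:slab}
\text{among bad pairs with prescribed $\eta$-cells, $\theta'$ has at most }C^V\eta^{-qr+\eps_2V}\text{ different $\eta^2$-cells.}
\end{equation}
Fix one such pair $(\theta_0,\theta_0')$. Index every other one so that corresponding spikes lie in the same $\eta$-boxes. At least $\eps_1V/2$ cubes that are good for $\theta_0$ contain a stray spike of $\theta_0'$, and at least $\eps_2V$ of these cubes are congruent modulo $R$. Choose one stray spike in each of the latter, and let $S$ be the set of their indices. For $l\in S$, let $F_l$ be the function that the good cube provides at the location of the $l$th spike of $\theta_0'$.

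We have $D_sF_l=0$ for every spike $s$ of $\theta_0$. The spikes of $\theta$ are within $O(\eta)$ of those of $\theta_0$, so Taylor's formula and \eqref{eq:sum} give $\sum_{l\in S}|\langle\mu,F_l\rangle|\le C\eta^2V$. By \eqref{eq:test},
\begin{equation}\label{eq:small}
\sum_{l\in S}|\langle\mu',F_l\rangle|\le C\eta^2V.
\end{equation}

Now prescribe the grid intervals of length $\eta^2$ for all real coordinates of $\theta'$ except $a_j=u_0\cdot c_j'$, $j\in S$. This can be done in at most $\eta^{-qr+\eps_2V}$ ways. Take two models with the same prescription, with free coordinates $a_j$ and $\tilde a_j$. Subtracting their versions of \eqref{eq:small} and using \eqref{eq:test} and \eqref{eq:lip}, we obtain
\[
\sum_{l\in S}\Big|\sum_{j\in S}(a_j-\tilde a_j)\,u_0\cdot F_l(x_j')\Big|\le C\eta^2V.
\]
The matrix $[u_0\cdot F_l(x_j')]_{l,j\in S}$ has diagonal entries $1+O(\eta)$. By \eqref{eq:R}, the moduli of its other entries add up to at most $1/4$ in each column. Hence $\sum_j|a_j-\tilde a_j|\le C\eta^2V$, and (c) at scale $\eta^2$ proves \eqref{eq:slab}.

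In \emph{Step 4}, we count the $\eta^2$-cells of $\theta$ that occur in bad pairs. Choose in turn
\begin{itemize}
\item the $\eta$-cell of $\theta'$, in at most $C^V\eta^{-qr}$ ways, by (a);
\item the $\eta$-cell of $\theta$, in at most $C^V\eta^{-q\eps_3V}$ ways, by \eqref{eq:lip} and \eqref{eq:list};
\item the $\eta^2$-cell of $\theta'$, in at most $C^V\eta^{-qr+\eps_2V}$ ways, by \eqref{eq:slab};
\item the $\eta^2$-cell of $\theta$, in at most $C^V\eta^{-2q\eps_3V}$ ways, by \eqref{eq:lip} and \eqref{eq:list} at scale $\eta^2$.
\end{itemize}
By (b), each of the last cells has probability at most $C^V\eta^{2qr}$. The random model therefore belongs to a bad pair with probability at most
\[
C^V\eta^{(\eps_2-3q\eps_3)V}=\big(C\eta^{\eps_2/2}\big)^V.
\]
Fix $\eta$ so small that this is at most $2^{-V}$, and take $\sigma_1=\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
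By Lemma~\ref{lem:good}, choose $A$ so that at most $\eps V$ spikes of $\theta$ fail to be $A$-good. Let $G$ be the set of $A$-good spikes.

In \emph{Step 1}, we find a coarse pairing. The parameters $R$ and $\zeta\le\zeta_A$ are chosen below. Let $U$ consist of the spikes of $G$ that are at distance at least $\zeta$ from every location of $\theta'$, and at distance at least $R$ from every unit cube containing a $\zeta$-stray spike. For $s=(x,c)\in U$, let $h_s$ be a linear combination of the $h_{s,i}$ with $D_sh_s=(c/|c|,0)$. It vanishes at the other locations of $\theta$, so $\langle\mu,h_s\rangle=|c|\ge1/A$.

Let $x'$ be a location of $\theta'$. If it is stray, then $\sum_{s\in U}|h_s(x')|\le C_A/R$ by \eqref{eq:sum}. Otherwise it is closer than $\zeta$ to a spike of $\theta$ outside $U$. All the $h_s$ vanish there, so the sum is at most $C_A\zeta$. With \eqref{eq:test} this gives
\[
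|U|/A\le\sum_{s\in U}\langle\mu,h_s\rangle\le C_A(R^{-1}+\zeta+\sigma_1)V.
\]
Choose $R$, $\zeta$ and $\sigma_1$ so that $|U|\le\eps V$. Next choose $\eps_1$ so small that at most $\eps V$ spikes of $G$ can lie within distance $R$ of $\eps_1V$ unit cubes. This is possible because $G$ is $1/A$-separated. Finally, decrease $\sigma_1$ as Lemma~\ref{lem:stray} requires.

All but $2\eps V$ spikes of $G$ now have a spike of $\theta'$ closer than $\zeta$ in location. Let $G_0$ be the set of those that do, and pair each $s\in G_0$ with such a spike $s'$. The $s'$ are distinct, since $\zeta\le1/(2A)$. At most $3\eps V$ spikes of $\theta$ remain unpaired. The same is true for $\theta'$, which has no more spikes than $\theta$.

In \emph{Step 2}, we filter out the unpaired spikes. Let $Z$ be the set of their locations, so that $|Z|\le6\eps V$. In the space of real scalar $L^2$ functions of band $\beta$, let $k_x$ be the reproducing kernel at $x$; thus $\|k_x\|_2^2=\beta^d$. Let $P$ be the orthogonal projection onto the span of the $k_x$ with $x\in Z$. Applying \eqref{eq:PP} to an orthonormal basis of this span gives
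\[
\sum_I\sup_{x\in I}\|Pk_x\|_2^2\le C|Z|.
\]
Hence at most $C\beta^{-d}\eps V$ unit cubes contain a point with $\|Pk_x\|_2^2>\beta^d/2$. By Lemma~\ref{lem:good} and the Cauchy--Schwarz inequality, these cubes contain at most $C'\sqrt\eps\,V$ spikes of $\theta$, where $C'$ depends only on $d$ and $\beta$. Remove those spikes from $G_0$ to obtain $G_1$.

For $s=(x,c)\in G_1$, put
\[
g_s=\varphi(\cdot-x)\,\frac{k_x-Pk_x}{\|k_x-Pk_x\|_2^2}.
\]
This real function has band $2\beta$, vanishes on $Z$, equals one at $x$, and satisfies $|g_s|+|\nabla g_s|\le Cw(\cdot-x)$. Apply \eqref{eq:local} to $G_0$ with $g=g_s$, and keep only the term $s$ on the left. Because $g_s$ vanishes on $Z$, we may replace $\nu$ by $\mu-\mu'$. Because $|g_s(x')-1|\le C|x-x'|$, we obtain
\[
|s-s'|\le C_A\sum_{l\in G_0}\sum_i|\langle\mu-\mu',g_sh_{l,i}\rangle|.
\]
The products $g_sh_{l,i}$ have band $b+4\beta$, and by \eqref{eq:sum} their moduli add up to at most $C_A$ at every point. Summing over $s\in G_1$ and using \eqref{eq:test} gives $\sum_{s\in G_1}|s-s'|\le C_A\|\mu-\mu'\|$. The pairing on $G_1$ omits at most $(3\eps+C'\sqrt\eps)V$ spikes of each model. Since $\eps$ was arbitrary, the theorem follows.
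\end{proof}

\subsection{Finding the Decomposition}

We now prove the first part of Theorem~\ref{thm:main}. We may assume that $\eps<\rho$. Choose $\rho<\rho_1<\rho_*$ and apply Theorem~\ref{thm:cube} with $\rho_1$ and $\eps$. This fixes $\psi$, $C$ and $\sigma_1$. Put $\sigma_0=\eps\sigma_1/6$, and for $\sigma\le\sigma_0$ put $\tau=3\sigma/\eps$. The block side $L$ will be a large constant, and $V=L^d$.

Let $\mathcal D$ be a finite set of models in $[0,L)^d$, each with at most $V$ spikes, such that every model in that cube with at most $V$ spikes is within $\sigma V$ in norm of a member with the same number of spikes. By \eqref{eq:lip}, a sufficiently fine grid provides such a set. The algorithm is as follows.
\begin{enumerate}
\item Use the fast Fourier transform to compute
\[
\tilde z(t)=\frac1N\sum_k\widehat\psi(k/n)\,z_k\,e^{i2\pi k^Tt/n},\qquad t\in\{0,\dots,n-1\}^d.
\]
\item Tile $[0,L\lfloor n/L\rfloor)^d$ by blocks $B$ of side $L$. In each block, consider the members of $\mathcal D$, translated to $B$, that satisfy
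\begin{equation}\label{eq:fit}
\sum_{t\in\Z^d}\big|1_B(t)\tilde z(t)-(\psi*\mu')(t)\big|\le\tau V.
\end{equation}
Select one with the fewest spikes, or nothing if there is none.
\item Return $(x'/n,c')$ for all selected spikes $(x',c')$.
\end{enumerate}
For each member of $\mathcal D$, the part of the sum \eqref{eq:fit} outside $B$ is a fixed constant. Each block thus costs a constant number of operations, and the total cost is $O(N\log N)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Put $x_j=nf_j\in[0,n)^d$. By Poisson summation, $\tilde z$ is the convolution of $\psi$ with the periodic extension of $\sum_jc_j\delta_{x_j}$, plus a noise term. By Parseval's identity and the Cauchy--Schwarz inequality, the noise term has $\ell_1$ norm at most $\|e\|_2\le\sigma N$.

Let $\theta_B$ consist of the true spikes in $B$, and let $E_B$ be the left side of \eqref{eq:fit} for its measure $\mu_B$. The leakage of a spike at $x\in B$ is
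\begin{equation}\label{eq:leak}
\sum_{t\in\Z^d\setminus B}|\psi(t-x)|\le\frac{C}{1+\operatorname{dist}(x,\partial B)}.
\end{equation}
Its average over $B$ tends to zero as $L\to\infty$. The sum $\sum_BE_B$ is at most $\sigma N$, plus twice the total leakage, plus a constant times the number of spikes outside all blocks. For large $L$, the law of large numbers gives $\sum_BE_B\le2\sigma N$ with probability tending to one, for all admissible $e$. At most $\eps N/V$ blocks then have $E_B>2\sigma V/\eps$.

Call a block \emph{typical} if $\theta_B$ has between $(\rho-\eps)V$ and $\rho_1V$ spikes and has the property stated in Theorem~\ref{thm:cube}. Given its size, $\theta_B$ is a random model. As $n\to\infty$, the models in two distinct blocks converge in total variation to independent Poisson models. If $L$ is large, Chebyshev's inequality shows that, with probability tending to one, at most $\eps N/V$ blocks are not typical.

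Consider a typical block with $E_B\le2\sigma V/\eps$. The member of $\mathcal D$ that approximates $\theta_B$ satisfies \eqref{eq:fit}. The selected model thus has no more spikes than $\theta_B$, and $\|\mu_B-\mu'\|\le2\tau V\le\sigma_1V$. Theorem~\ref{thm:cube} provides a pairing, in which at most $\eps V$ pairs have $|s-s'|>2C\tau/\eps$. We discard those pairs.

The blocks just considered contain at least $(\rho-\eps)(1-2\eps-o(1))N\ge r-4\eps N$ true spikes. The other blocks contribute at most $2\eps N$ estimated spikes. The output is therefore $(6\eps,6C\sigma/\eps^2)$-accurate. Since $C$ does not depend on $\sigma$, replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\subsection{The Case of $\rho>\rho_*$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Choose $\eps>0$ with $\gamma q(\rho-\eps)>\kappa$. Majorize the indicator of the sample box by a smooth weight and apply Poisson summation. This gives $\|y\|_2^2\le CN\sum_Ir_I^2$, where $r_I$ counts the points $nf_j$ in the unit cube $I$. Hence $\|y\|_2\le CN$ with probability tending to one.

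This ball of the data space can be covered by at most $(C/\sigma)^{\kappa N}$ balls of radius $\sigma N$. Let the noise move $y$ to the center of a ball containing it, and put $e=0$ if there is none. Outside an event of vanishing probability, the estimator then has at most $(C/\sigma)^{\kappa N}$ possible outputs. For a randomized estimator we condition on its random choices.

An $(\eps,\Delta)$-accurate list has at most $r+\eps N$ entries. Fix a list of at most this length. One random sinusoid is within $\Delta$ of some entry, in the sense of the definition, with probability at most $C\Delta^q$. For small $\Delta$ the list is thus accurate with probability at most $2^r(C\Delta^q)^{r-\eps N}$. With $\Delta=\sigma^\gamma$, the probability of success is at most
\[
o(1)+\Big(C\sigma^{\gamma q(\rho-\eps)-\kappa+o(1)}\Big)^N.
\]
This tends to zero when $\sigma$ is small.
\end{proof}

\section{Application to MD Super-Resolution}\label{sec:app}

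\subsection{Atomic $\ell_0$ Norm Minimization and Least Squares}

Theorem~\ref{thm:cube} concerns every model that fits the data, so it also applies to other algorithms.

\begin{cor}\label{cor:fit}
Let $r/N\to\rho\in(0,\rho_*)$ and $\eps>0$. There are $C,\sigma_0>0$ such that, for each $\sigma\in(0,\sigma_0]$, the following holds with probability tending to one. Every list of at most $r$ sinusoids with $|c'|\le1$ whose samples $y'$ satisfy $\|y-y'\|_2\le\sigma N$ is $(\eps,C\sigma)$-accurate.
\end{cor}

\begin{proof}
Consider the $J$ fundamental domains $[0,n)^d+j\lfloor n/J\rfloor(1,\dots,1)$, $0\le j<J$, of $\R^d/n\Z^d$. For fixed $J$, with probability tending to one, the conclusion of Theorem~\ref{thm:cube} with $L=n$ and a density between $\rho$ and $\rho_*$ holds in all of them.

A point lies within $n/(3J)$ of the boundary of at most $d$ of these domains. If $J$ is a large multiple of $1/\sigma$ and $n$ is large, \eqref{eq:leak} shows that in one of the domains the total leakage of both lists is at most $\sigma N$. The periodic convolution of $\psi$ with $\mu-\mu'$ has $\ell_1$ norm at most $\sigma N$, as before. In that domain, therefore, $\|\mu-\mu'\|\le3\sigma N$. Apply Theorem~\ref{thm:cube} and discard the $\eps N$ pairs with the largest errors.
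\end{proof}

The atomic $\ell_0$ norm method of \cite{YXS} seeks the fewest sinusoids with $\|z-y'\|_2\le\sigma N$. Nonlinear least squares seeks the best fit by $r$ sinusoids. Under the constraint $|c'|\le1$, both return at most $r$ sinusoids with $\|y-y'\|_2\le2\sigma N$. By Corollary~\ref{cor:fit} and the second part of Theorem~\ref{thm:main}, both attain the optimal threshold.

\subsection{More Sources Than Sensors}

Take $\K=\R$ with positive amplitudes, and let $M=(m+1)^d$ be the size of the covariance matrix $T$. Then $N/M\to2^d$, and the threshold becomes
\[
r\approx\frac{2^d}{d+1}\,M.
\]
For every $d\ge2$ this exceeds $M$. When $r\ge M$, the matrix $T$ is almost surely positive definite. Nevertheless, at every density below the threshold, Corollary~\ref{cor:fit} shows that all Vandermonde decompositions of order at most $r$, with weights at most one, of $T$ or of a nearby MLT matrix nearly agree on all but a small fraction of their terms. Theorem~\ref{thm:main} finds these terms in nearly linear time.

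\section{Conclusion}\label{sec:con}

For random MD sinusoids, the number that can be recovered stably was shown to equal the parameter count asymptotically, and a nearly linear algorithm attains it. The rank of a Toeplitz or Hankel matrix is thus a limit of subspace methods and not of the problem.

Two questions remain open. We do not know whether \emph{all} frequencies can be recovered from noiseless data in polynomial time at every density below $\rho_*$. Nor do we know how the required signal-to-noise ratio grows as $\rho$ approaches $\rho_*$. Explicit bounds in Lemma~\ref{lem:good} would be a first step toward a practical algorithm.

\appendix[Proof of Lemma~\ref{lem:poisson}]

Write $W(X)=W_b(X)$. The law of $X$ is invariant under translations and, if $\K=\C^p$, under $U(p)$. The proof has three steps.

In \emph{Step 1}, we show that $W(X)\ne\{0\}$ with positive probability at every intensity below $\kappa b^d/q$. Consider the $\K$-valued trigonometric polynomials of period $L$ and band $b$, with the $L^2$ norm on $Q_L=[-L/2,L/2)^d$. They form a real space of dimension $(\kappa b^d+o(1))L^d$. Let $W^L$ be the subspace on which $D_s$ vanishes for all spikes of $X$ in $Q_L$. Each spike imposes at most $q$ conditions, so $\mathbb E\dim W^L\ge c_0L^d$ for some $c_0>0$ and all large $L$.

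For an orthonormal basis $(h_i)$ of $W^L$, put $K_L(x)=\sum_i|h_i(x)|^2$. Then $K_L\le C$ and $\int_{Q_L}K_L=\dim W^L$. Translation invariance on the torus gives $\mathbb EK_L(0)\ge c_0$. The event $K_L(0)\ge c_0/2$ thus has probability bounded below, and with positive probability it occurs for infinitely many integers $L$.

For each such $L$ there is $h_L\in W^L$ of unit norm with $|h_L(0)|^2\ge c_0/(2\kappa)$. The derivatives of $h_L$ of each order are bounded uniformly in $L$, so a subsequence converges locally uniformly with its derivatives. The limit has band $b$, lies in $L^2$ by Fatou's lemma, is nonzero at the origin, and is annihilated by every $D_s$ with $s\in X$.

In \emph{Step 2}, we prove the first statement. Let $E(X)=D_{(0,u_0)}W(X)\subset\R^q$. The rank of $D_{(x,u)}$ on $W(X)$ takes its maximal value for almost all $x\in\R^d$ and unit vectors $u$. Indeed, a nonzero minor is a real analytic function on a connected manifold; for $\K=\R$ the sign of $u$ is irrelevant. This maximal rank is translation invariant, so it almost surely equals a constant $k(\lambda)$. By invariance and Fubini's theorem, the rank at any fixed spike equals $k(\lambda)$ almost surely. By the Mecke formula it suffices to show that $k(\lambda)=q$.

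Suppose that $k(\lambda)<q$. The function $k$ is nonincreasing in the intensity and takes integer values. It is therefore constant, and less than $q$, on some interval $[\lambda_1,\lambda_2]$ with $\lambda\le\lambda_1<\lambda_2<\kappa b^d/q$. Choose an integer $J$ with $\lambda_1(1+1/J)\le\lambda_2$, and let $X^1,X^2,\dots$ be independent Poisson processes of intensity $\lambda_1/J$. Adding spikes can only shrink $E$, and the unions of $J$ and of $J+1$ processes give the same dimension. Hence, almost surely,
\[
E(X^i\cup\dots\cup X^{i+J-1})=E(X^i\cup\dots\cup X^{i+J})=E(X^{i+1}\cup\dots\cup X^{i+J}).
\]
Iteration shows that $E(X^1\cup\dots\cup X^J)$ equals the independent subspace $E(X^{J+1}\cup\dots\cup X^{2J})$. At intensity $\lambda_1$, the subspace $E$ is therefore deterministic and proper.

Let $(a,v)\in\K\times\R^d$ be a nonzero vector orthogonal to $E$. By invariance, first on a countable dense set and then by continuity, almost surely every $h\in W(X)$ at intensity $\lambda_1$ satisfies
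\[
a\cdot Uh(x)+u_0\cdot U\partial_vh(x)=0
\]
for all $x\in\R^d$ and all $U\in U(p)$. For $\K=\R$ we take $U=1$ and obtain $ah+\partial_vh=0$. For $\K=\C^p$, the unitary matrices span all complex matrices over $\R$. It follows that $\bar a_ih_j+\delta_{i1}\partial_vh_j=0$ for all components $i,j$. In both cases each component of $h$ solves a nontrivial linear equation of order at most one with constant coefficients. Its Fourier transform is then supported in a null set, so $h=0$. This contradicts Step 1.

In \emph{Step 3}, we prove the second statement. Let $X_R$ be the set of spikes of $X$ located in the ball of radius $R$. Let $W_\infty$ be the closure of $\bigcup_RW(X\setminus X_R)$. The orthogonal projection onto $W_\infty$ is unaffected by changes of $X$ in bounded regions. By the zero-one law, $W_\infty$ is almost surely a fixed subspace. It is nonzero by Step 1, and it is invariant under translations and, if $\K=\C^p$, under $U(p)$. For every $x$ it thus contains a function whose inner product with $u_0$ at $x$ is nonzero. By density, there are $R$ and $h\in W(X\setminus X_R)$ with $u_0\cdot h(x)\ne0$.

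Suppose that $x$ is not a location of $X$. For each of the finitely many $s\in X_R$, choose $\xi_s\in[-\beta/2,\beta/2]^d$ such that $g_s=\sin(2\pi\xi_s^T(\cdot-x))$ is nonzero at the location of $s$. By the first statement there is $h_s\in W(X\setminus\{s\})$ with $D_s(g_sh_s)=D_sh$. Then $h-\sum_sg_sh_s$ belongs to $W_{b+\beta}(X)$, and it has the same value at $x$ as $h$. \hfill$\blacksquare$

\end{document}
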